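# A short proof of the mesoscopic transition for β-ensembles at intermediate temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dworaczek Guera, Lambert and Peilen proved a mesoscopic central limit theorem for β-ensembles with $N\beta\ge N^\kappa$. The limiting variance passes from an $H^{1/2}$ norm to an $L^2$ norm at the scale $1/(N\beta)$. We give a short proof that treats all regimes at once. The loop equation is a damped Riccati equation for the Stieltjes transform: a maximum principle gives the local law, and Duhamel's formula gives the limit theorem. We obtain one Wasserstein bound, uniform across the transition. It implies the known rates in the random matrix and critical regimes. In the Poisson regime we show that the previously stated rate needs a correction, and we prove the corrected rate.

## 1. Introduction

### 1.1 Setting

Put $\alpha=N\beta$. Let $(\lambda_1,\dots,\lambda_N)\in\mathbb R^N$ have density
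$$p=\mathcal Z^{-1}\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_i e^{-\alpha V(\lambda_i)/2},$$
and let $\mu=N^{-1}\sum_i\delta_{\lambda_i}$. We make the assumptions of [DLP].

- $V$ is continuous on $\mathbb R$ and analytic near $[-1,1]$, and $V(x)/\log|x|\to\infty$ as $|x|\to\infty$.
- The probability measure $\mu_0$ minimising $\mathcal E(\nu)=\nu(V)-\iint\log|x-y|\,d\nu\,d\nu$ has density $\rho(x)=\pi^{-1}S(x)\sqrt{1-x^2}$ on $[-1,1]$. Here $S$ is analytic near $[-1,1]$ and positive on it.
- With $U(x)=\int\log|x-y|\,d\mu_0(y)$ and a suitable constant $C_V$, the function $V_{\rm eff}=V-2U-C_V$ vanishes on $[-1,1]$ and is positive elsewhere.

To define the centring, write $Dg(x,y)=\frac{g(x)-g(y)}{x-y}$ and
$$\Xi\psi(x)=\tfrac12V'(x)\psi(x)-\int D\psi(x,y)\,d\mu_0(y),\qquad 
\Xi^{-1}g(x)=\frac1{\pi S(x)}\int_{-1}^1\frac{Dg(x,y)}{\sqrt{1-y^2}}\,dy .$$
Set $\nu_0=\mu_0$ and, for $n\ge1$,
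$$\nu_n(g)=\nu_{n-1}(\psi')+\frac12\sum_{j=1}^{n-1}(\nu_j\otimes\nu_{n-j})(D\psi),\qquad \psi=\Xi^{-1}g. \tag{1}$$
These are distributions supported in $[-1,1]$, and $\nu_n(1)=0$ for $n\geq 1$. Put
$$\mu_k=\sum_{n=0}^k\alpha^{-n}\nu_n,\qquad L=\mu-\mu_k .$$

This is the centring of [DLP]. There the $\nu_n$ are introduced as the coefficients of the $1/\alpha$ expansion of $\mathbb E\mu$, and (1) is derived. Proposition 5 below, with $\alpha=N^\kappa$ and $\kappa$ small, gives this identification independently. Lemma 3 shows that $\mu_k$ has a smooth density in the bulk.

### 1.2 Results

Write $f_\eta(x)=f((x-E)/\eta)$ and $\hat f(\xi)=\int f(x)e^{-i\xi x}dx$. Let $\mathbf W_q$ be the $q$-Wasserstein distance, and set
$$\tau=\frac1{\alpha\eta\rho(E)},\qquad \sigma_\tau^2=\frac{1+\tau}{2\pi}\int_{\mathbb R}\frac{|\xi|\,|\hat f(\xi)|^2}{\pi+\tau|\xi|}\,d\xi .$$

**Theorem 1.** *Fix $\kappa,\varepsilon\in(0,1)$, an integer $k$ with $(2k+1)\kappa\ge1$, and a real $f\in C_c^3(\mathbb R)$. There are $C,N_0,\eta_0>0$ such that, for all $N\ge N_0$, $N^\kappa\le\alpha\le N$, $|E|\le1-\varepsilon$, $0<\eta\le\eta_0$ and $q\ge1$,*
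$$\mathbf W_q\Big(\sqrt{N\alpha(1+\tau)}\,L(f_\eta),\ \mathcal N(0,\sigma_\tau^2)\Big)\le C\left(\frac q{\sqrt{N\eta(1+\alpha\eta)}}+\sqrt q\Big(\eta+\frac1\alpha\Big)\right).$$

Let $\|f\|_{H^{1/2}}^2=\frac1{2\pi^2}\iint(Df)^2=\frac1{2\pi^2}\int|\xi||\hat f|^2$ and $\Sigma_\tau^2=\frac\tau{1+\tau}\sigma_\tau^2$.

**Corollary 2.** *Under the same hypotheses the following bounds hold, uniformly in $q\geq 1$.*

*(a) Random matrix regime. If $\alpha\eta\ge1$, then*
$$\mathbf W_q\Big(\sqrt{N\alpha}\,L(f_\eta),\mathcal N(0,\|f\|^2_{H^{1/2}})\Big)\lesssim\frac q{\eta\sqrt{N\alpha}}+\sqrt q\Big(\eta+\frac1{\alpha\eta}\Big).$$

*(b) Critical regime. If $\alpha\eta$ is bounded above, then*
$$\mathbf W_q\Big(\sqrt{\tfrac N{\eta\rho(E)}}\,L(f_\eta),\mathcal N(0,\Sigma_\tau^2)\Big)\lesssim\frac q{\sqrt{N\eta}}+\frac{\sqrt q}\alpha .$$

*(c) Poisson regime. If $\alpha\eta\le1/2$, then*
$$\mathbf W_q\Big(\sqrt{\tfrac N{\eta\rho(E)}}\,L(f_\eta),\mathcal N(0,\|f\|_{L^2}^2)\Big)\lesssim\frac q{\sqrt{N\eta}}+\sqrt q\Big(\frac1\alpha+\alpha\eta\log\frac1{\alpha\eta}\Big).$$

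### 1.3 Previous work and what is new

For fixed $\beta$, the global central limit theorem is due to Johansson [J], the mesoscopic one to Bekerman–Lodhia [BL] and Peilen [P], and the optimal local law to Bourgade–Mody–Pain [BMP]. Hardy and Lambert [HL] found a variance interpolating between $L^2$ and $H^{1/2}$ on the circle when $\beta\asymp1/N$. Bourgade, Sodin and Zeitouni [BSZ] recently proved local laws with explicit dependence on $\beta$ for the quadratic potential and for $\mathrm{Sine}_\beta$.

The three limit theorems in Corollary 2 are the main result of [DLP] (Theorem 1.3, with rates $\mathfrak R_1,\dots,\mathfrak R_4$ given in Theorem 5.1). I know of no other proof. That theorem assumes $\beta\ll(\log N)^{-1-\kappa}$, and $f\in C_c^5$ in case (a). We need only $\beta\le1$ and $f\in C_c^3$.

Our bounds imply $\mathfrak R_1$, $\mathfrak R_2$ and $\mathfrak R_4$. The Poisson rate $\mathfrak R_3$ is false as stated, and (c) replaces it. Section 6 gives the counterexample.

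The main contribution is the proof, which shortens each of the three stages of [DLP].

1. **Global estimate.** [DLP] expand all multilinear statistics to all orders, prove a tensor formula for the coefficients, and bound moments by induction on $k$. We iterate one pathwise inequality.
2. **Local law.** [DLP] use a sequence of auxiliary quadratic equations, a preliminary local law, an induction above the transition, and two Grönwall arguments below it. Their differential inequality for moments (Section 3.4 there) discards a positive damping term. We keep that term, and a maximum principle then covers both sides of the transition.
3. **Gaussian approximation.** [DLP] construct and analyse a different vector field in each regime. Duhamel's formula gives us one vector field and one remainder.

Several ingredients are borrowed. The recursion (1) and the limiting variance are from [DLP]. Bootstrapping loop equations follows [BG], and testing them against powers follows [BMP]. Lemma 4 adapts standard arguments from [MM] and [AGZ, §2.6]. The use of Stein's method follows [LNP, LLW, AHMP, DLP].

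Apart from classical analysis, the only result used without proof is the continuity equation bound stated in Lemma 7.

**Conventions.** Implicit constants depend only on $V,\kappa,\varepsilon,k,f$, and $N$ is large. We may assume $f\ne0$ and $q\ge2$. We write $\|\cdot\|_q$ for the $L^q(\mathbb P)$ norm and
$$h=\frac1\alpha-\frac1{2N}\in\Big[\frac1{2\alpha},\frac1\alpha\Big],\qquad\delta=(N\alpha)^{-1/2}.$$
The hypotheses give $N^{-1}\le\delta$ and $\alpha^{-k-1}\le\delta$.

## 2. The loop equation

Fix a compact interval $J$ with $[-1,1]$ in its interior, and a bounded open interval $I\supset J$, such that $V$ and $S$ are analytic near $\bar I$ and $S>0$ on $\bar I$. Fix $\chi\in C_c^\infty(I)$ with $0\le\chi\le1$ and $\chi=1$ on $J$.

For $\psi$ compactly supported in $I$, possibly complex-valued, set
$$F_\nu(\psi)=\tfrac12\nu(V'\psi)-\tfrac12\nu^{\otimes2}(D\psi)-h\,\nu(\psi'),\qquad M=F_\mu .$$
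Direct differentiation gives $\sum_i\partial_i(\psi(\lambda_i)p)=-N\alpha M(\psi)p$. Each term on the left is integrable because $\beta>0$. So for $\psi\in C_c^1(I)$ and $\|G\|_{C^1(\mathbb R^N)}<\infty$,
$$\mathbb E[M(\psi)G]=\delta^2\,\mathbb E\sum_i\psi(\lambda_i)\partial_iG. \tag{2}$$

Differentiating $V_{\rm eff}=0$ gives $\frac12V'(x)=\mathrm{p.v.}\int\frac{\rho(y)}{x-y}dy$ on $(-1,1)$. Hence $\mu_0(V'\psi)=\mu_0^{\otimes2}(D\psi)$, and $\Xi\psi(x)=\mathrm{p.v.}\int\frac{\psi(y)\rho(y)}{x-y}dy$ on $(-1,1)$.

The classical Hilbert transform formulas for the Chebyshev polynomials $T_n$, $n\ge1$, now read $\Xi(T_n'/(nS))=T_n$ and $\Xi^{-1}T_n=T_n'/(nS)$. They extend to $I$ by analyticity. By polynomial approximation, for smooth $g$ and $\psi$,
$$\Xi\,\Xi^{-1}g=g-\text{const},\qquad\Xi^{-1}\Xi\psi=\psi\qquad\text{on }I. \tag{3}$$

Thus (1) holds with $g=\Xi\psi$ for every smooth $\psi$. It says that the terms of order $\alpha^{-1},\dots,\alpha^{-k}$ in $F_{\mu_k}(\psi)$ cancel. What remains is
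$$F_{\mu_k}(\psi)=\frac{\mu_k(\psi')}{2N}-\frac{\nu_k(\psi')}{\alpha^{k+1}}-\frac12\sum_{i,j\le k<i+j}\frac{(\nu_i\otimes\nu_j)(D\psi)}{\alpha^{i+j}}. \tag{4}$$

We now specialise to $g_z(x)=(x-z)^{-1}$. Put
$$s(z)=\mu(g_z),\qquad m(z)=\mu_k(g_z),\qquad u=s-m,\qquad W_z(x)=\frac{\chi(x)V'(x)-V'(z)}{x-z}.$$
Let $\Omega=\{x+iy:|x|\le1-\varepsilon/2,\ 0<y\le y_0\}$. Choose $y_0\le1$ so small that:

- $V$ is analytic near $\bar I+i[0,y_0]$;
- $\rho$ continues analytically, without zeros, to a neighbourhood of $\bar\Omega$;
- $\operatorname{Im}(\frac12V'+i\pi\rho)\ge c>0$ on $\Omega$.

Then $W_z$ is bounded in every $C^r(\mathbb R)$, uniformly in $z\in\Omega$.

**Lemma 3.** *On $\Omega$ we have $m=-\frac12V'+i\pi\rho+O(1/\alpha)$. On $|x|<1-\varepsilon/2$, the distribution $\mu_k$ has a smooth density $\rho+O(1/\alpha)$. Moreover, on $\Omega$,*
$$h\,u'+\big(\tfrac12V'+m+\tfrac12u\big)u=M(\chi g_z)+\Delta(z),\qquad|\Delta(z)|\lesssim|L(W_z)|+\mu(J^c)+\delta. \tag{5}$$

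*Proof.* We use the identities $Dg_z=-g_z\otimes g_z$ and $\chi V'g_z=V'(z)g_z+W_z$.

Let $m_n(z)=\nu_n(g_z)$. Comparing boundary values gives $m_0=-\frac12V'+i\pi\rho$. Equation (1) with $\psi=g_z$ becomes
$$i\pi\rho\,m_n=-m_{n-1}'-\frac12\sum_{j=1}^{n-1}m_jm_{n-j}-\frac12\nu_n(W_z).$$
So every $m_n$ continues analytically to a neighbourhood of $\bar\Omega$. The first claim follows, and Stieltjes inversion gives the second.

The function $(1-\chi)g_z$ vanishes on $J$ and is bounded in $C^1(\mathbb R)$. Therefore
$$M(\chi g_z)=hs'+\tfrac12s^2+\tfrac12V's+\tfrac12\mu(W_z)+O(\mu(J^c)).$$
The same formula, with $m,\mu_k$ in place of $s,\mu$ and no error term, gives $F_{\mu_k}(\chi g_z)$. By (4) this last quantity is $O(\delta)$, since the $m_n$ and $m_n'$ are bounded on $\Omega$. Subtracting gives (5). ∎

## 3. The global estimate

This section bounds $\Delta$. Write $|\nu|_r=\sup\{|\nu(g)|:g\text{ smooth},\ \|g\|_{C^r(\mathbb R)}\le1\}$.

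**Lemma 4.** *(a) For $t\ge N^{-\kappa/3}$ we have $\mathbb P(|\mu-\mu_0|_2>t)\le e^{-cN\alpha t^2}$.*

*(b) We have $\|\mu(J^c)\|_q\lesssim\sqrt q\,\delta$.*

*Proof.* (a) Let $\nu=\mu-\mu_0$ and
$$\ell(x)=\log|x+i/N|=-\log N+\int_0^\infty e^{-\xi/N}(1-\cos\xi x)\frac{d\xi}\xi .$$
Then
$$\mathcal D^2:=-\iint\ell(x-y)\,d\nu\,d\nu=\int_0^\infty e^{-\xi/N}|\hat\nu(\xi)|^2\frac{d\xi}\xi .$$
The function $\ell-\log|\cdot|$ is nonnegative with integral $\pi/N$, so $\ell*\mu_0=U+O(1/N)$. Writing $p=\mathcal Z^{-1}e^{-N\alpha\mathcal H/2}$, we get
$$\mathcal H\ge\mu(V)-\iint\ell(x-y)\,d\mu\,d\mu-\frac{\log N}N\ge\mathcal E(\mu_0)+\mathcal D^2+\mu(V_{\rm eff})-\frac{C\log N}N .$$
Jensen's inequality with respect to $\mu_0^{\otimes N}$ gives $\log\mathcal Z\ge-\frac12N\alpha\,\mathcal E(\mu_0)-CN$. Since $\int e^{-\alpha V_{\rm eff}/2}\le C$, it follows that
$$\mathbb E\,e^{N\alpha\mathcal D^2/2}\le e^{CN\log N}.$$

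We have $|\hat\nu(\xi)|\le e^{-\xi/(2N)}|\hat\nu(\xi)|+\xi/N$ for $\xi>0$. So Fourier inversion and Cauchy–Schwarz give $|\nu(\chi g)|\lesssim\|g\|_{C^2}(\mathcal D+1/N)$. Also $|\nu((1-\chi)g)|\le\|g\|_\infty|\nu(\chi)|$. Hence $|\nu|_2\lesssim\mathcal D+1/N$. Markov's inequality proves (a), because $\alpha t^2\ge N^{\kappa/3}\gg\log N$.

(b) Let $\mu'=\mu-N^{-1}\delta_{\lambda_1}$. Given $\lambda_2,\dots,\lambda_N$, the density of $\lambda_1$ is proportional to $e^{\alpha(P-V_{\rm eff}/2)}$, where
$$P(x)=(\mu'-\mu_0)(l_x),\qquad l_x(y)=\log\frac{|x-y|}{1+|y|}.$$
Since $l_x\le\log(1+|x|)\le U(x)+C$, we always have $P\le C$. If $|\mu'-\mu_0|_2\to0$, then $\mu'\to\mu_0$ weakly, with two consequences.

- $\mu_0(P)\to0$, because $U(y)-\log(1+|y|)$ is bounded and continuous.
- $P\le o(1)$ uniformly on compact sets. Indeed, for fixed $n$ and $x$ in a compact set, the functions $\max(l_x,-n)$ are uniformly bounded and uniformly Lipschitz. This truncation changes $\mu_0(l_x)$ by $O(e^{-n})$.

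Let $8b=\inf_{J^c}V_{\rm eff}>0$. By the above, there is $t_0>0$ such that $|\mu'-\mu_0|_2\le t_0$ implies $\mu_0(P)\ge-b$ and $P\le V_{\rm eff}/8$ on $J^c$. In that case, Jensen's inequality for the normalising constant gives
$$\mathbb P(\lambda_1\notin J\mid\lambda_2,\dots,\lambda_N)\le\frac{\int_{J^c}e^{-3\alpha V_{\rm eff}/8}}{e^{-b\alpha-\mu_0(\log\rho)}}\le Ce^{-2b\alpha}.$$
By (a), the other case has probability at most $e^{-cN\alpha}$.

Let $K=N\mu(J^c)$. By exchangeability, for $t>0$,
$$\mathbb Ee^{tK}\le1+\mathbb E[Ke^{tK}]=1+N\,\mathbb E[\mathbf 1_{\lambda_1\notin J}\,e^{tK}]\le1+CNe^{t-2b\alpha}\,\mathbb Ee^{tK}+Ne^{tN-cN\alpha}.$$
Taking $t=c'\alpha$ with $c'$ small gives $\mathbb Ee^{c'N\alpha\mu(J^c)}\le4$. Since $\mu(J^c)^2\le\mu(J^c)$, this proves (b). ∎

**Proposition 5.** *For some fixed $r$ we have $\big\||L|_r\big\|_q\lesssim\sqrt q\,\delta$. Consequently $\|\Delta(z)\|_q\lesssim\sqrt q\,\delta$ on $\Omega$.*

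*Proof.* We first bound $M$. Let $\psi$ be real and $q$ even, and take $G=M(\psi)^{q-1}$ in (2). Since $|\partial_iM(\psi)|\lesssim\|\psi\|_{C^2}/N$, Hölder's inequality gives
$$\|M(\psi)\|_q\lesssim\sqrt q\,\delta\,\|\psi\|_{C^2}.$$
This extends at once to complex $\psi$ and all $q$. Fix $\tilde\chi\in C_c^\infty(I)$ equal to $1$ on $\operatorname{supp}\chi$, and put
$$M^*=\int_{\mathbb R}|M(\tilde\chi e^{i\xi\cdot})|\,(1+|\xi|)^{-4}d\xi .$$
Then $\|M^*\|_q\lesssim\sqrt q\,\delta$. By Fourier inversion, $|M(\psi)|\lesssim M^*\|\psi\|_{C^4}$ for all $\psi$ supported in $\operatorname{supp}\chi$.

Let $r_0\ge2$ bound the orders of $\nu_0,\dots,\nu_k$, and put $d=2r_0+2$. Given $g$ with $\|g\|_{C^{r+d}}\le1$, take $\psi=\chi\,\Xi^{-1}g$, which is bounded in $C^{r+d-1}$. By (3), $g-\Xi\psi$ is constant on $J$, and it is bounded on $\mathbb R$. So $L(g)=L(\Xi\psi)+O(\mu(J^c))$.

Expanding $F_\mu-F_{\mu_k}$ gives
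$$L(\Xi\psi)=M(\psi)-F_{\mu_k}(\psi)+L(g_1),\qquad g_1(x)=h\psi'(x)+\tfrac12(\mu+\mu_k-2\mu_0)\big(D\psi(x,\cdot)\big).$$
Here $F_{\mu_k}(\psi)=O(\delta)$ by (4), and $\|g_1\|_{C^r}\le C_r\Theta$ with $\Theta=|\mu-\mu_0|_2+1/\alpha\le3$. Thus, for every configuration,
$$|L|_{r+d}\le C_r\big(Y+\Theta\,|L|_r\big),\qquad Y=M^*+\mu(J^c)+\delta .$$

Start from $|L|_d\lesssim1$ and iterate $n=\lceil3/\kappa\rceil$ times. This gives
$$|L|_{(n+1)d}\lesssim Y+\Theta^n\lesssim Y+N^{-1}+|\mu-\mu_0|_2\,\mathbf 1\{|\mu-\mu_0|_2>N^{-\kappa/3}\}.$$
By Lemma 4 and the bound on $M^*$, the right side has $L^q$ norm $O(\sqrt q\,\delta)$. ∎

## 4. The local law

Put
$$w(y)=\sqrt{\frac q{Ny(1+\alpha y)}} .$$
The functions $w$ and $yw^2$ are decreasing, and $yw$ is increasing.

**Proposition 6.** *For all $x+iy\in\Omega$ and $\eta>0$,*
$$\|u(x+iy)\|_q\lesssim\big(w(\eta)+w(\eta)^2\big)\max(1,\eta/y).$$

*Proof.* **Step 1: a differential inequality.** Fix $x$ and let $v(y)=\|u(x+iy)\|_q$. Multiply (5) by $G=|u|^{q-2}\bar u$, then take imaginary parts and expectations.

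Since $u'=-i\partial_yu$, we have $\operatorname{Im}(u'G)=-q^{-1}\partial_y|u|^q$. Since $\operatorname{Im}s\ge0$, Lemma 3 gives the damping
$$\operatorname{Im}\big(\tfrac12V'+m+\tfrac12u\big)=\tfrac12\operatorname{Im}(V'+m+s)\ge c .$$
Finally, $N^{-1}\sum_i|\lambda_i-z|^{-3}\le y^{-2}\operatorname{Im}s\le y^{-2}(C+|u|)$, so (2) gives
$$|\mathbb E[M(\chi g_z)G]|\le\frac q{N\alpha y^2}\,\mathbb E\big[(C+|u|)|u|^{q-2}\big].$$
Apply Hölder's inequality and Proposition 5, and divide by $v^{q-1}$. Wherever $v>0$, we obtain
$$-hv'+cv\le\frac q{N\alpha y^2}\Big(\frac Cv+1\Big)+C\sqrt q\,\delta. \tag{6}$$

**Step 2: a maximum principle.** We claim that $v(y_1)\lesssim w(y_1)$ whenever $y_1\le y_0$ and $w(y_1)\le1$. For $y\le1$,
$$-w'\ge\frac w{2y},\qquad\frac q{N\alpha y^2}=\Big(1+\frac1{\alpha y}\Big)w^2,\qquad\sqrt q\,\delta\lesssim w .$$
Let $a$ be the maximum of $v/w$ on $[y_1,y_0]$. We may assume $a\ge1$.

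If the maximum is attained at $y_0$, then $a\lesssim1$ by Proposition 5. Otherwise, at a maximum point we have $v=aw$ and $v'\le aw'$. Dividing (6) by $(1+\frac1{\alpha y})w$ at that point gives $a\lesssim a^{-1}+w+1\le3$. This proves the claim.

The proposition follows when $w(y)\le1$, because $w(y)\le w(\eta)\max(1,\eta/y)$.

**Step 3: smaller $y$.** If $w(y)>1$, let $y_*>y$ solve $w(y_*)=1$. Then $\|s(x+iy_*)\|_q\lesssim1$. This follows from Step 2 if $y_*\le y_0$, and from $|s|\le1/y_0$ otherwise.

The function $y|s(x+iy)|$ is nondecreasing, since $|s'|\le|s|/y$. Hence $v(y)\lesssim y_*/y$. Finally, $y_*=y_*w(y_*)=y_*w(y_*)^2$, so the monotonicity of $yw$ and $yw^2$ gives $y_*\le\eta\,(w(\eta)+w(\eta)^2)$. ∎

## 5. Proof of Theorem 1

We use the following known form of Stein's method [LNP, AHMP].

**Lemma 7.** *Let $X,Z,\Gamma\in L^q$ be real, and let $\sigma>0$. Suppose that $\mathbb E[(X-Z)\phi(X)]=\mathbb E[\Gamma\phi'(X)]$ for all $\phi\in C_c^\infty(\mathbb R)$. Then*
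$$\mathbf W_q(X,\mathcal N(0,\sigma^2))\le\|Z\|_q+\sqrt q\,\|\Gamma-\sigma^2\|_q/\sigma .$$

*Proof.* We use [AGS, Theorem 8.3.1]: if $q>1$ and a weakly continuous curve $(\pi_t)$ of probability measures with finite $q$th moments solves $\partial_t\pi_t+\partial_x(v_t\pi_t)=0$, then $\mathbf W_q(\pi_0,\pi_1)\le\int_0^1\|v_t\|_{L^q(\pi_t)}dt$.

By scaling, take $\sigma=1$. Let $B$ be an independent standard Gaussian and $X_t=tX+\sqrt{1-t^2}\,B$. The hypothesis and Gaussian integration by parts give
$$\frac d{dt}\mathbb E\phi(X_t)=\mathbb E\big[Z\phi'(X_t)+t(\Gamma-1)\phi''(X_t)\big]=\mathbb E\Big[\phi'(X_t)\Big(Z+\frac{t(\Gamma-1)B}{\sqrt{1-t^2}}\Big)\Big].$$
Take for $v_t$ the conditional expectation of the last bracket given $X_t$. The result follows from $\|B\|_q\le\sqrt q$ and $\int_0^1t(1-t^2)^{-1/2}dt=1$. ∎

From now on write
$$w=w(\eta),\qquad\bar\eta=\eta+1/\alpha,\qquad A=\sqrt{N\alpha(1+\tau)},\qquad X=A\,L(f_\eta).$$
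We must show that $\mathbf W_q(X,\mathcal N(0,\sigma_\tau^2))\lesssim\sqrt q\,(w+\bar\eta)$. The definitions give $A\eta w\asymp\sqrt q$ and $\sqrt q\,\delta\le\bar\eta w$. Also $\sigma_\tau\asymp1$ uniformly in $\tau$, because
$$\min(1,\xi/\pi)\le\frac{(1+\tau)\xi}{\pi+\tau\xi}\le1+\xi\qquad(\xi>0). \tag{7}$$
Fix $R$ with $\operatorname{supp}f\subset(-R,R)$. Put $T=y_0/2$ and $\eta_0=\min(T,\varepsilon/(4R))$.

### Step 1: linear statistics

Let $Q=[-R,R]+i(0,1]$, $j\in\{1,2\}$, and let $H\in C_c^{j+1}(-R,R)$ be real. Fix an even $\vartheta\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put
$$\omega_H(x+iy)=\frac2\pi\,\bar\partial\Big[\vartheta(y)\sum_{n\le j}H^{(n)}(x)\frac{(iy)^n}{n!}\Big].$$
Then $|\omega_H(\zeta)|\lesssim\|H\|_{C^{j+1}}(\operatorname{Im}\zeta)^j$. The Cauchy–Pompeiu (Helffer–Sjöstrand) formula says that $H(x)=\operatorname{Re}\int_Q\omega_H(\zeta)(x-\zeta)^{-1}d^2\zeta$. Since $\mu_k$ has a smooth density in the bulk, we may rescale and apply $L$:
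$$L(H_\eta)=\eta\operatorname{Re}\int_Q\omega_H(\zeta)\,u(E+\eta\zeta)\,d^2\zeta. \tag{8}$$
With $j=1$, Proposition 6 gives
$$\|L(H_\eta)\|_q\lesssim\eta\,(w+w^2)\,\|H\|_{C^2}. \tag{9}$$

If $w>1$, then (9) already gives $\mathbf W_q\le\|X\|_q+\sigma_\tau\sqrt q\lesssim\sqrt q\,w$. So assume $w\le1$.

### Step 2: Duhamel's formula

Freeze the coefficient of (5) at $E$:
$$hu'+i\pi\rho(E)u=M(\chi g_z)+\mathcal R,\qquad\mathcal R=\Delta-\tfrac12u^2-\big(\tfrac12V'+m-i\pi\rho(E)\big)u .$$
Let $\gamma=\pi\rho(E)/h\asymp\alpha$. Integrating the derivative of $t\mapsto e^{-\gamma t}u(z+it)$ gives
$$u(z)=e^{-\gamma T}u(z+iT)-\frac ih\int_0^Te^{-\gamma t}\big[M(\chi g_{z+it})+\mathcal R(z+it)\big]dt .$$

Insert this in (8), with $H=f$, $j=2$ and $z=E+\eta\zeta$. The functional $M$ is linear and takes real values on real functions. So $X=A\,M(\chi\psi)+Z$, where
$$\psi=\frac\eta h\operatorname{Im}\int_Q\omega_f(\zeta)\int_0^Te^{-\gamma t}g_{z+it}\,dt\,d^2\zeta,$$
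$$Z=A\eta\operatorname{Re}\int_Q\omega_f(\zeta)\Big[e^{-\gamma T}u(z+iT)-\frac ih\int_0^Te^{-\gamma t}\mathcal R(z+it)\,dt\Big]d^2\zeta .$$
The integral defining $\psi$ converges in $C^1(\mathbb R)$, since $|\omega_f(\zeta)|\lesssim(\operatorname{Im}\zeta)^2$.

Proposition 6 gives $\|u(z+it)\|_{2q}\lesssim w/\operatorname{Im}\zeta$. By Lemma 3, $\frac12V'+m-i\pi\rho(E)=O(\bar\eta+t)$ at $z+it$. Together with Proposition 5, these give
$$\|\mathcal R(z+it)\|_q\lesssim\frac{w\,(w+\bar\eta+t)}{(\operatorname{Im}\zeta)^2}.$$
We integrate, using $h\gamma\asymp1$ and $e^{-\gamma T}+1/\gamma\lesssim1/\alpha$, and find
$$\|Z\|_q\lesssim A\eta w\,(w+\bar\eta)\lesssim\sqrt q\,(w+\bar\eta). \tag{10}$$

### Step 3: the variance

Let $\Psi(x)=\psi(E+\eta x)$. By (2) with $G=\phi(X)$, the hypothesis of Lemma 7 holds with
$$\Gamma=\eta^{-1}\mu(H_\eta),\qquad H=(1+\tau)\,\Psi f'.$$

We now compute $\Psi$. The function $\Phi(z)=\int_Q\omega_f(\zeta)(z-\zeta)^{-1}d^2\zeta$ is analytic in the lower half-plane and continuous up to $\mathbb R$. It vanishes at infinity and has real part $f$ on $\mathbb R$. These properties determine it, so
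$$\Phi(z)=\frac1\pi\int_0^\infty\overline{\hat f(\xi)}\,e^{-i\xi z}d\xi .$$
By definition, $\Psi(x)=h^{-1}\operatorname{Im}\int_0^Te^{-\gamma t}\Phi(x-it/\eta)\,dt$. Therefore
$$\rho(E)\Psi(x)=\frac1\pi\int_0^\infty\Lambda(\xi)\operatorname{Im}\big(\overline{\hat f(\xi)}e^{-i\xi x}\big)d\xi,\qquad\Lambda(\xi)=\frac{1-e^{-(\gamma+\xi/\eta)T}}{\pi+(1-\beta/2)\tau\xi}. \tag{11}$$

In this formula:

- $(1+\tau)\Lambda(\xi)\lesssim1+1/\xi$;
- the imaginary part equals $\int f(t)\sin(\xi(t-x))\,dt$, which is $O(\xi)$ for $|x|\le R$;
- $\int(1+\xi^2)|\hat f|<\infty$, by Cauchy–Schwarz and $f\in C_c^3$.

Hence $(1+\tau)\Psi$ is bounded in $C^2[-R,R]$, and $\|H\|_{C^2}\lesssim1$. By (9) and Lemma 3,
$$\Big\|\Gamma-\rho(E)\int H\Big\|_q\lesssim w+\bar\eta. \tag{12}$$

It remains to evaluate $\rho(E)\int H$. We have
$$\Lambda(\xi)=\frac{1+O(1/\alpha+\beta\tau\xi)}{\pi+\tau\xi}.$$
Moreover $\beta\tau\asymp1/(N\eta)\le w$, because $1\ge w^2\ge2/(N\eta(1+N\eta))$. So (11) and (7) give
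$$\rho(E)\int H=\frac{1+\tau}\pi\int_0^\infty\Lambda(\xi)\,\xi\,|\hat f(\xi)|^2d\xi=\sigma_\tau^2+O(w+\bar\eta). \tag{13}$$

Lemma 7, with (10), (12) and (13), proves Theorem 1. ∎

## 6. The three regimes

*Proof of Corollary 2.* For (a), multiply both random variables in Theorem 1 by $(1+\tau)^{-1/2}$. For (b) and (c), multiply them by $(\tau/(1+\tau))^{1/2}$. Both factors are at most $1$, and (b) follows at once.

For (a) and (c), use $\mathbf W_q(\mathcal N(0,a^2),\mathcal N(0,b^2))=|a-b|\,\|B\|_q$ for $a,b\geq 0$, together with
$$\frac{\sigma_\tau^2}{1+\tau}=\|f\|_{H^{1/2}}^2+O(\tau)$$
and
$$\|f\|_{L^2}^2-\Sigma_\tau^2=\frac12\int_{\mathbb R}\frac{|\hat f(\xi)|^2}{\pi+\tau|\xi|}\,d\xi=\hat f(0)^2\,\frac{\log(1+\tau)}\tau+O\Big(\frac1\tau\Big). \tag{14}$$
This completes the proof. ∎

**Comparison with the rates of [DLP].** The rates in their Theorem 5.1 satisfy
$$\mathfrak R_1\ge\frac{q\log(1/\eta)}{\eta\sqrt{N\alpha}}+\sqrt q\Big(\eta+\frac1{\alpha\eta}\Big),\qquad\mathfrak R_2\ge q\sqrt{\frac\alpha N}\log\frac1\eta+\sqrt q\Big(\eta+\frac1{\sqrt{\alpha\eta}}\Big),$$
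and $\mathfrak R_4\ge q/\sqrt{N\eta}+\sqrt q/\alpha$. So (a) and (b) imply these three bounds, including their dependence on $q$.

In the Poisson regime the stated rate is, for any $\theta$ with $\eta\ll\theta\ll1/\alpha$,
$$\mathfrak R_3=\frac{q^2\alpha\theta}{(N\eta)^{3/2}}+\frac{q^{3/2}\eta}N+\frac q{\sqrt{N\eta}}\Big(\alpha\theta+\frac\eta\theta\Big)+\sqrt q\Big(\frac1\alpha+\alpha\theta\Big)+\alpha\theta\sqrt{\frac\eta N}.$$
This bound cannot hold. Take $f\ge0$ nonzero, $\alpha=N^{1/4}$, $\eta=N^{-1/3}$ and $\theta=\eta\sqrt{\log N}$.

- For fixed $q$, part (b) places the normalised statistic within $O(N^{-1/4})$ of $\mathcal N(0,\Sigma_\tau^2)$. By (14), its distance to $\mathcal N(0,\|f\|_{L^2}^2)$ is then of exact order $N^{-1/12}\log N$. But $\mathfrak R_3=O(N^{-1/12}\sqrt{\log N})$. In particular, the logarithm in (c) is necessary.
- The normalised statistic is always at least $-C\sqrt{N\eta}$. Take $q=C_1N\eta$ with $C_1$ large. Comparing negative parts shows that the distance is at least $c\sqrt q$, while $\mathfrak R_3=o(\sqrt q)$. So in a bound uniform in $q$, the term $q/\sqrt{N\eta}$ in (c) cannot carry a factor $o(1)$.

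The discrepancy comes from two omissions in the proof of [DLP, Proposition 5.8]. One is the term $\sqrt q\,\eta/\theta$ from their Proposition 5.7. The other is a factor $\eta^{-2}$ in the fluctuation of their $\Gamma$. With both restored, their rate is at least
$$\frac q{\sqrt{N\eta}}+\sqrt q\Big(\frac1\alpha+\alpha\theta+\frac\eta\theta\Big).$$
Since $\alpha\theta+\eta/\theta\ge2\sqrt{\alpha\eta}$, part (c) implies this corrected rate for every $\theta$. Their convergence statement is unaffected: for fixed $q$, the bound in (c) tends to zero throughout $1/N\ll\eta\ll1/\alpha$.
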